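# Macroscopic Ricci Curvature and the Analyticity of the Microcanonical Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the geometry of a single energy level set (ELS) can exclude phase transitions (PTs) of every order. We consider lattice Hamiltonians with finite-range and mean-field interactions, and we use only the flat metric of phase space. Up to an error $O(1/N)$, the inverse temperature is the average of an eigenvalue of the Ricci tensor of the ELS. We then define a Ricci curvature $\kappa$ at macroscopic distances, through the decay of the volume of the ELS away from its large subsets. If $\kappa$ is positive at one energy, the thermodynamic entropy is real analytic near that energy. Hence $\kappa$ vanishes at every PT, including those of infinite order. No concavity of the entropy is assumed. For finite-range interactions, all finite-size derivatives of the entropy converge as well. Finally, we show that $\kappa$ locates the critical energy of the $\phi^4$ model exactly, and we determine its zeros for mean-field rotors.

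**Introduction.** Ehrenfest ordered phase transitions (PTs) by the first derivative of the free energy that fails to be continuous [1]. For finite systems, Gross [2] and later Bachmann and co-workers [3] replaced singularities by convex regions and inflection points of the microcanonical entropy and its derivatives. These schemes recognize a PT once the entropy is known, but they do not say which property of the Hamiltonian produces it.

The topological theory looks for this property in the level sets of the potential. Its necessity theorem [4] concerns PTs of first and second order, and it fails for the lattice $\phi^4$ model [5]. Later versions add a hypothesis of asymptotic diffeomorphicity [6, 7].

A second approach starts from Rugh's geometric formula for the temperature [8]. Di Cairano [9] equipped the energy level sets (ELSs) with an auxiliary metric, in which the entropy derivatives become combinations of *geometric curvature functions* (GCFs); see also [10–12]. The thermodynamic limit is treated in [9] by assuming that the finite-size derivatives converge uniformly. A singularity of the entropy then passes to the GCFs, which are themselves derivatives of the volume. This does not yet give an independent geometric condition that controls the entropy.

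For canonical measures, analyticity is known to follow from mixing or functional inequalities that hold uniformly over regions and boundary conditions [13–15], or from mixing combined with monotonicity [16]. Gaussian concentration of one Gibbs state implies uniqueness among translation-invariant states [17]. For canonical mean-field systems, logarithmic Sobolev constants have been related to the minima of the free energy [18].

In this Letter, we give a condition on one ELS that implies real analyticity of the entropy. It involves no auxiliary metric, no boundary conditions and no other energy, and it applies when the ensembles are inequivalent. For finite-range interactions it also yields the convergence assumed in [9], to all orders. The main proofs are in the Supplementary Information (SI).

**Mathematical Background.** Let $N=L^d$ degrees of freedom sit on the torus $(\mathbb Z/L\mathbb Z)^d$, with

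$$H=K+V,\qquad K=\tfrac12|p|^2,\qquad V=N\,G(X),\qquad X=\frac1N\sum_i f_i(q)\in\mathbb R^m. \tag{1}$$

Here $f_i$ is the translate to site $i$ of a smooth function $f=(f^1,\dots,f^m)$ of finitely many coordinates, and $G$ is real analytic on $\mathbb R^m$. A linear $G$ gives a *finite-range* model, and a nonlinear $G$ adds mean-field couplings. We treat two cases.

- *Rotors:* $q_i\in\mathbb R/2\pi\mathbb Z$, with no further condition.
- *Fields:* $q_i\in\mathbb R$, $f^1=q_0^4$, and $f^2,\dots,f^m$ have bounded second derivatives. Moreover $G(x)=gx_1+G_0(x_2,\dots,x_m)$ with $g>0$, and $V\ge\sum_i(cq_i^4-C)$ for some $c,C>0$.

After discarding redundant components, we may assume that no nontrivial linear combination of the components of $X$ is constant. We always take $\epsilon>\limsup_L\min V/N$.

The ELS $\Sigma=\{H=N\epsilon\}$ carries the normalized Liouville measure $\nu$, whose averages we write as $\langle\cdot\rangle$. Integrating out the momenta gives the volume and the entropy density,

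$$\omega_L(E)=\frac{(2\pi)^{N/2}}{\Gamma(N/2)}\int(E-V)_+^{N/2-1}dq,\qquad s_L(\epsilon)=\frac1N\log\omega_L(N\epsilon). \tag{2}$$

Under $\nu$, the configuration $q$ has density proportional to $(N\epsilon-V)_+^{N/2-1}$. Given $q$, the momentum is uniform on the sphere of radius $\sqrt{2K}$.

**Temperature and Ricci Curvature.** At a regular energy, the basic identity of [8, 9] reads $s_L'=\langle\mathrm{Tr}\,\mathcal W\rangle$. Here

$$\mathrm{Tr}\,\mathcal W=\frac{\Delta H}{|\nabla H|^2}-2\,\frac{\nabla H\cdot \mathrm{Hess}\,H\,\nabla H}{|\nabla H|^4}$$

is the mean curvature in the auxiliary metric. We first show that this metric can be dispensed with.

Let $W$ be the Euclidean shape operator of $\Sigma$. Tangent vectors that rotate $p$ and fix $q$ form a space of dimension $N-1$, on which $W=1/|\nabla H|$. By Gauss's equation $\mathrm{Ric}=(\mathrm{Tr}\,W)W-W^2$, they are eigenvectors of the Ricci tensor, with eigenvalue

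$$\varrho=\frac{\mathrm{Tr}\,W}{|\nabla H|}-\frac1{|\nabla H|^2}=\mathrm{Tr}\,\mathcal W+\frac{\nabla V\cdot(\mathrm{Hess}\,V-1)\nabla V}{|\nabla H|^4}.$$

The last term is at most $CK^{-2}\sum_i(1+q_i^8)$ in absolute value. Lemma 1 of the SI and the Cauchy–Schwarz inequality therefore give

$$s_L'(\epsilon)=\langle\varrho\rangle+O(1/N). \tag{3}$$

Thus the inverse temperature is an intrinsic curvature of the ELS.

We next examine the GCFs $\Omega^{(n)}=\partial_E^n\omega_L/\omega_L$. By (2), as in [19],

$$\Omega^{(n)}=\langle K^{-n}\rangle\prod_{j=1}^n(N/2-j).$$

For finite-range models, $s_L$ converges to a concave function $s$ by the usual subadditivity argument [20]. Equation (2) also gives

$$\frac{\omega_L(E+N\theta)}{\omega_L(E)}\ge\big\langle(1+N\theta/K)_+^{N/2-1}\big\rangle .$$

Take $\theta$ small, of either sign, and apply Markov's inequality. For every $\delta>0$, the events $N/2K>s'_++\delta$ and $N/2K<s'_--\delta$ have vanishing probability, where $s'_\pm$ are the one-sided derivatives. Since $s'_+\le s'_-$, the two derivatives coincide and $N/2K\to s'$ in probability. Lemma 1 supplies uniform integrability, so $\Omega^{(n)}\to(s')^n$.

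This limit is continuous across every PT. The discontinuity of $\Omega^{(2)}$, which [9] conjecturally attributes to the scalar curvature, therefore does not occur at fixed energy density. We turn to a curvature that does control the singularities.

**Curvature at Macroscopic Distances.** Positive Ricci curvature forces volume to decay like a Gaussian away from any large set [21]. We use this decay as a definition. With distances measured in the flat phase space, let

$$\alpha_L(r)=\sup_{A\subset\Sigma,\ \nu(A)\ge1/2}\nu\big(\mathrm{dist}(\cdot,A)\ge r\sqrt N\big),\qquad \kappa(\epsilon)=\liminf_{r\downarrow0}\,\liminf_{L\to\infty}\frac{-2\log\alpha_L(r)}{Nr^2}. \tag{4}$$

A distance $r\sqrt N$ is a root-mean-square displacement $r$ per site. For the round ELS of harmonic oscillators, $\kappa$ equals the limiting Ricci curvature $1/\epsilon$. More generally, a uniform positive lower bound on the Bakry–Émery Ricci tensor of connected ELSs is a lower bound on $\kappa$ [21]. Unlike such a pointwise bound, $\kappa$ ignores structure at distances $o(\sqrt N)$.

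**Theorem 1.** *Suppose that $\kappa(\epsilon)>0$ at one energy density $\epsilon$.*

*(a) In a neighbourhood of $\epsilon$, $s_L$ converges to a real analytic function $s$.*

*(b) Under $\nu$, $X$ converges in probability to a point $x_*$. Put $\beta=s'(\epsilon)$ and $t_*=\beta\nabla G(x_*)$. The law of $q$ converges locally to a Gibbs state of the interaction $t_*\cdot\sum_if_i$. This is the only Gibbs state with uniformly bounded fourth moments, and the influence of boundary conditions decays exponentially on the length $\xi=C(1+1/\kappa)$.*

*(c) If the model has finite range, then $s''(\epsilon)<0$, and every derivative of $s_L$ converges uniformly near $\epsilon$. The canonical free energy is holomorphic in the disc of radius $c\,[\xi\log(2+\xi)]^{-d}$ around $\beta$.*

*The constants $c,C$ depend only on the model and, locally uniformly, on $t_*$.*

**Role of the geometry.** By Theorem 1, $\kappa$ vanishes wherever the entropy is not analytic. This covers temperature jumps, critical points, and essential singularities such as the one expected at a Kosterlitz–Thouless transition. For finite-range models it also covers latent heat and infinite specific heat. At any such energy, the ELSs contain pairs of regions at macroscopic distance whose volumes are too large for any Gaussian bound.

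Part (c) also bounds how fast the curvature must vanish. If the free energy is singular at $\beta_t$, the disc in (c) cannot contain $\beta_t$. Hence

$$\kappa(\epsilon)\le C\,|\beta-\beta_t|^{1/d}\log\frac1{|\beta-\beta_t|}\qquad\text{as }\beta=s'(\epsilon)\to\beta_t .$$

For Bachmann's classification, part (c) has two consequences near an energy with $\kappa>0$. Large systems show no back-bending there. Inflection points of higher order can persist, but they are then features of an analytic function and do not sharpen into singularities.

**Location of the transition.** We now prove converse statements. The $\phi^4$ model has

$$V=\sum_i\Big[gq_i^4-\tfrac12\mu_0^2q_i^2+\tfrac J2\sum_{a=1}^d(q_{i+e_a}-q_i)^2\Big],\qquad g,\mu_0,J>0,\quad d\ge2.$$

As in [22], let $\beta_c$ be the supremum of the $\beta$ at which the susceptibility of the tori is bounded in $L$. Let $\epsilon_c$ be the limit of the canonical energy density $\epsilon(\beta)$ as $\beta\uparrow\beta_c$.

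For mean-field rotors, $f$ depends on $q_0$ alone. By Cramér's theorem their entropy is $\max_x\Psi_\epsilon(x)$, where

$$\Psi_\epsilon(x)=\sigma(x)+\tfrac12\log\big[4\pi e\,(\epsilon-G(x))_+\big] \tag{5}$$

and $\sigma(x)=\inf_t\,[t\cdot x+\log\int e^{-t\cdot f}dq_0]$.

**Theorem 2.**

*(a) If the canonical measures of a finite-range model at $\beta$ satisfy a logarithmic Sobolev inequality uniformly in $L$, then $\kappa(\epsilon(\beta))>0$.*

*(b) For the $\phi^4$ model, $\kappa(\epsilon)>0$ if and only if $\epsilon>\epsilon_c$.*

*(c) For mean-field rotors, $\kappa(\epsilon)>0$ if and only if $\Psi_\epsilon$ has a unique maximizer, at which it is smooth with negative definite Hessian.*

Part (b) locates the transition in the model where topology fails to do so [5]. Part (c) contains the class studied in [11]. It needs no expansion around a chosen branch, so it detects first-order transitions as well as continuous ones.

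**Conclusion.** The Ricci tensor of an ELS gives its temperature, and positive Ricci curvature at macroscopic distances makes the entropy analytic. The vanishing of $\kappa$ is therefore a necessary geometric condition for a PT of any order. We do not claim that it is sufficient for a singularity: by Theorem 2(b), $\kappa$ vanishes throughout the ordered phase. Convergence of all finite-size derivatives is proved here only for finite-range models.

---

# SUPPLEMENTARY INFORMATION

Constants $c,C>0$ do not depend on $L$. Distances between sites are taken in the maximum norm. Fix $R\ge1$ such that the sites on which $f$ depends, together with the origin, form a set of diameter at most $R$. For a set $B$ of sites, $\partial B$ consists of the sites outside $B$ within distance $R$ of it. We put $u_B=\sum_{i\in B}q_i^4$ for fields and $u_B=0$ for rotors.

We write $D(\cdot|\cdot)$ for relative entropy and $W_2$ for the quadratic transport distance. The marginal of a measure $\rho$ on $B$ is $\rho_B$.

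## 1. Estimates on a single ELS

**Lemma 1.** *For large $L$:*

*(i) $X$ and $K/N$ are bounded on $\Sigma$, and $|X(y)-X(y')|\le C|y-y'|/\sqrt N$ for $y,y'\in\Sigma$;*

*(ii) $\nu(K\le kN)\le(Ck)^{N/2-1}$ for all $k>0$;*

*(iii) every moment of $q_0$ is bounded uniformly in $L$.*

*Proof.* For fields, the lower bound on $V$ gives $\sum_iq_i^4\le CN$ on $\Sigma$, and hence on its convex hull. This bounds $X$ and $K/N$. It also gives the Lipschitz estimate for $X_2,\dots,X_m$. For $X_1$, use $gX_1=\epsilon-|p|^2/2N-G_0$. For rotors, (i) is immediate.

The set $\{V\le N\epsilon\}$ has volume at most $e^{CN}$. On a cube of small fixed side around a minimizer of $V$, we have $N\epsilon-V\ge cN$. Comparing these two contributions to (2) proves (ii).

For (iii), integrate $\partial_0\big(q_0^{2n+1}(N\epsilon-V)_+^{N/2}\big)$ over $q$ to get

$$\langle q_0^{2n+1}\partial_0V\rangle=(2n+1)\langle q_0^{2n}\,2K/N\rangle .$$

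On $\Sigma$ we have $\partial_0V=4gq_0^3+O(1+\sum_{|j|\le R}|q_j|)$. Hölder's inequality and translation invariance give $\langle q_0^{2n+4}\rangle\le C_n(1+\langle q_0^{2n+2}\rangle)$, and induction concludes. ∎

From now on, assume $\kappa(\epsilon)>0$ and fix $0<\lambda<\kappa(\epsilon)$. There is $r_0>0$ such that, for each $r\in(0,r_0]$ and all large $L$,

$$\alpha_L(r)\le e^{-\lambda r^2N/2}. \tag{6}$$

Pass to a subsequence along which the medians of the components of $X$ converge to a point $x_*$. By Lemma 1(iii), we may also assume that the law of $q$ converges locally, with all moments, to a translation-invariant measure $\mu$. By (6) and Lemma 1(i), for each small $\delta>0$ and large $L$,

$$\nu(|X-x_*|>\delta)\le e^{-c\delta^2N}. \tag{7}$$

In particular $\mu(f)=x_*$. Moreover $K/N\to\epsilon-G(x_*)$, which is positive by Lemma 1(ii). We denote this limit by $1/2\beta$, and we put $t_*=\beta\nabla G(x_*)$.

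For a smooth, compactly supported local function $\phi$, integration by parts gives $\langle(2K/N)\,\partial_i\phi\rangle=\langle\phi\,\partial_iV\rangle$. In the limit,

$$\mu(\partial_i\phi)=\mu\Big(\phi\,\partial_i\sum_jt_*\cdot f_j\Big).$$

Let $U_B$ be the sum of the terms $t_*\cdot f_j$ that involve a finite set $B$. Replacing $\phi$ by $\phi e^{U_B}$ shows that $e^{U_B}\mu$ is invariant under translations of $q_B$. Thus the conditional law of $q_B$ under $\mu$ is $\gamma_B\propto e^{-U_B}dq_B$. In other words, $\mu$ is a Gibbs state.

## 2. Proof of a transport inequality

**Lemma 2.** *For every finite $B$ and every probability measure $\rho$ on the coordinates in $B$,*

$$W_2^2(\rho,\mu_B)\le\frac2\lambda D(\rho|\mu_B). \tag{8}$$

For product measures, Gozlan [23] derived this inequality from concentration. We use a sparse random set of translates of $B$, which removes both the need for independence and the effect of the global constraints.

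*Proof.* Let $\phi(q_B)$ be bounded and Lipschitz, with $\mu(\phi)=0$. Put

$$Q\phi(q)=\inf_{q'}\big[\phi(q')+\tfrac12|q-q'|^2\big].$$

Place $n\ge cN$ disjoint translates of $B$ on the torus. Write $\phi_j$ and $Q\phi_j$ for the corresponding translates of the two functions. Set $M=e^{1+\lambda\|\phi\|_\infty}$, and take $\theta>0$ so small that $M\theta\|\phi\|_\infty<r_0^2/2$.

Let $I\subset\{1,\dots,n\}$ with $|I|\le M\theta n$. The function $\sum_I\phi_j$ is $O(\sqrt N)$-Lipschitz, is bounded by $CN$, and has mean $o(N)$. By (6), its median is $o(N)$, uniformly in $I$. Let $A$ be the set where it is at most its median. Then

$$\sum_IQ\phi_j\le o(N)+\tfrac12\min\big\{\mathrm{dist}(\cdot,A)^2,\ r_0^2N\big\}.$$

Apply (6) on a finite mesh of $[0,r_0]$, and let the mesh size tend to zero after $L\to\infty$. This gives $\langle e^{\lambda\sum_IQ\phi_j}\rangle\le e^{o(N)}$, uniformly in $I$.

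Now let each index belong to $I$ independently with probability $\theta$, and average over $I$. The sets with $|I|>M\theta n$ contribute at most $e^{-M\theta n}(1+\theta M)^n\le1$. Hence

$$\Big\langle\prod_{j=1}^n\big[1+\theta(e^{\lambda Q\phi_j}-1)\big]\Big\rangle\le e^{o(N)}.$$

Jensen's inequality and translation invariance give $\mu\big(\log[1+\theta(e^{\lambda Q\phi}-1)]\big)\le0$. Dividing by $\theta$ and letting $\theta\to0$, we obtain

$$\mu(e^{\lambda Q\phi})\le1. \tag{9}$$

The entropy inequality now gives $\lambda\rho(Q\phi)\le D(\rho|\mu_B)$. Taking the supremum over $\phi$ proves (8) by Kantorovich duality, as in [24]. ∎

## 3. Screening of boundary conditions

Sections 3 and 4 use only the following facts. The vector $t_*$ is real, with $t_{*,1}>0$ for fields. The measure $\mu$ is a translation-invariant Gibbs state for $t_*$, has a finite fourth moment, and satisfies (8). We write $\gamma_L\propto e^{-Nt_*\cdot X}dq$ for the Gibbs measure on the torus.

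**Lemma 3.** *There are $a_0,C>0$ with the following property. If $B$ is finite, $S\subset B$, $\mathrm{dist}(S,B^c)>w$ and $0<a\le a_0$, then*

$$\gamma_B(u_S)\le a^{-1}\log\gamma_B(e^{au_S})\le C|S|+2^{1-w/R}u_{\partial B}. \tag{10}$$

*The same holds on the torus, without the last term when $B$ is the whole torus.*

*Proof.* Only fields need a proof. The first inequality is Jensen's. For the second, tilt $\gamma_B$ by $e^{a'u_S}$ with $0\le a'\le a_0=t_{*,1}/2$. Condition on all coordinates except $q_i$, and integrate by parts against $q_i$. Denoting the conditional expectation by $\mathbb E_i$, we get

$$2t_{*,1}\,\mathbb E_iq_i^4\le1+C\,\mathbb E_i\Big[|q_i|\Big(1+\sum_{|j-i|\le R}|q_j|\Big)\Big].$$

By Young's inequality, $\mathbb E_iq_i^4\le C+\sum_jT_{ij}q_j^4$. Here $T_{ij}=\frac12(2R+1)^{-d}$ for $0<|i-j|\le R$, and $T_{ij}=0$ otherwise.

Average this inequality and iterate it inside $B$. The matrix $T$ is symmetric with row sums at most $1/2$, and at least $w/R$ steps are needed to reach $\partial B$ from $S$. So the tilted mean of $u_S$ is bounded by the right side of (10). Integrating over $a'\in[0,a]$ concludes. ∎

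The same one-site inequality gives $\mu(q_0^4)\le C$.

**Lemma 4.** *Let $\xi=C(1+1/\lambda)$ with $C$ large. If $B$ is finite, $S\subset B$ and $\mathrm{dist}(S,B^c)>w\ge3R$, then for every boundary condition*

$$D\big((\gamma_B)_S\,|\,\mu_S\big)\le Ce^{-w/\xi}\big(|B|+u_{\partial B}\big). \tag{11}$$

*Proof.* The argument is an entropic version of Widman's hole-filling method [25].

The one-site measures $\gamma_i$ satisfy a logarithmic Sobolev inequality, uniformly in the neighbouring coordinates. This follows from the Bakry–Émery and Holley–Stroock criteria [26]. Indeed, the one-site potential is bounded for rotors, and it is a bounded perturbation of a uniformly convex function for fields. The mixed second derivatives of the interaction are bounded, so

$$D\big(\gamma_i(\cdot|q)\,|\,\gamma_i(\cdot|q')\big)\le C\sum_{0<|j-i|\le R}|q_j-q_j'|^2. \tag{12}$$

Put $\rho=\gamma_B$. Let $S_k$ be the $k$-neighbourhood of $S$, and let $h_k=D(\rho_{S_k}|\mu_{S_k})$, which is nondecreasing in $k$. For $R\le k\le w-2R$, consider the layers

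$$\Lambda=S_{k+R}\setminus S_k,\qquad\Lambda^+=S_{k+2R}\setminus S_{k-R}.$$

Given $q_\Lambda$, the two measures have the same conditional law on $S_k$. Hence $h_k\le h_{k+R}=D(\rho_\Lambda|\mu_\Lambda)$.

Resample the sites of $\Lambda$ once each, in a fixed order, using the kernels $\gamma_i$. This preserves both measures, and the law of the output on $\Lambda$ depends only on the input on $\Lambda^+$. By the chain rule and (12), two inputs $q,q'$ give outputs whose relative entropy is at most $C_1|q_{\Lambda^+}-q'_{\Lambda^+}|^2$. Joint convexity of relative entropy then gives

$$h_k\le C_1W_2^2(\rho_{\Lambda^+},\mu_{\Lambda^+}). \tag{13}$$

Take $k=w-2R$ and use the independent coupling. With (10), this gives $h_{w-2R}\le C(|B|+u_{\partial B})$.

Next let $n=\lceil4C_1/\lambda\rceil$ and $0\le k\le w-2R-3Rn$. By (8), some coupling on $S_{k+3Rn}$ has cost at most $(2/\lambda)h_{k+3Rn}$. The set $S_{k+3Rn}\setminus S_k$ contains $n$ disjoint layers of the form $\Lambda^+$. One of them carries at most a fraction $1/n$ of the cost. Applying (13) to that layer gives $h_k\le\frac12h_{k+3Rn}$. Iterating proves (11). ∎

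Average (11) over boundary conditions and use Pinsker's inequality. It follows that $\mu$ is the only Gibbs state with uniformly bounded fourth moments. It also follows that $\gamma_L\to\mu$ locally along the full sequence of tori. By (10), all moments converge too.

## 4. Absence of zeros of the partition function

Let $Z_L(t)=\int e^{-Nt\cdot X}dq$.

**Lemma 5.** *For large $L$, $Z_L(t_*+z)\ne0$ whenever $z\in\mathbb C^m$ and $|z|\le c\,[\xi\log(2+\xi)]^{-d}$.*

*Proof.* We use a multiscale polymer expansion, with norms of the type introduced by Brydges and Yau [27].

*Blocks and polymers.* Set $b=2^{d+3}$ and $n_0=2^{d+2}$. The scales are $\ell=\ell_0,b\ell_0,b^2\ell_0,\dots$, where $\ell_0\ge24R$ is a large multiple of $8$.

At scale $\ell$, cut each coordinate circle into consecutive intervals of length $\ell$, except the last, whose length lies in $[\ell,2\ell)$. These partitions are nested, and each interval at scale $b\ell$ contains between $b$ and $2b$ intervals at scale $\ell$. Products of intervals are *blocks*. Two blocks *touch* if their indices differ cyclically by at most one in each coordinate.

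A *polymer* $Y$ is a nonempty connected set of blocks, and $|Y|$ is their number. It is *small* if $|Y|\le n_0$, and *large* otherwise. At most $C_0^n$ polymers of size $n$ contain a given block, where $C_0$ depends only on $d$.

Let $\bar Y$ be the set of blocks at scale $b\ell$ that meet $Y$. Then

$$|\bar Y|\le|Y|,\qquad\text{and}\qquad|\bar Y|\le|Y|/2\ \text{ if $Y$ is large}. \tag{14}$$

Indeed, a walk with at most $2|Y|$ vertices covers $Y$, and any $b$ consecutive vertices meet at most $2^d$ coarse blocks. Hence $|\bar Y|\le|Y|/4+2^d$.

Finally, let $Y^\circ$ and $Y^+$ be the sets of sites within distance $\ell/8$ and $\ell/4$ of $Y$.

*The inductive statement.* We show that, at each scale, $Z_L(t_*+z)$ is a nonzero multiple of

$$\gamma_L\Big(\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}F(Y)\Big),\qquad\text{with}\quad|F(Y)|\le\delta M^{-|Y|}\exp(\ell^{-d}u_{Y^\circ}). \tag{15}$$

The sum runs over families of mutually non-touching polymers, including the empty family. Each $F(Y)$ is a function of $q_{Y^\circ}$. We will choose $M$ large, then $\delta$ small, and then $\ell_0$ large.

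*The first scale.* Write $e^{-Nz\cdot X}=\prod_\Delta(1+\phi_\Delta)$, where $\Delta$ runs over blocks and $\phi_\Delta=\exp(-z\cdot\sum_{i\in\Delta}f_i)-1$. Expand the product and put $F(Y)=\prod_{\Delta\in Y}\phi_\Delta$. If $|z|\ell_0^d$ is small, then

$$|\phi_\Delta|\le C|z|\ell_0^d\exp\big((3\ell_0)^{-d}u_{\Delta^\circ}\big).$$

Each site lies in at most $3^d$ of the sets $\Delta^\circ$. So (15) holds when $C|z|\ell_0^d\le\delta/M$.

Now assume (15) at a scale with $L\ge3b\ell$. We pass to the next scale in three steps.

*Averaging.* For a non-touching family, the sets $Y^+\cup\partial Y^+$ are disjoint. Conditioning on the complement of $\bigcup Y^+$ therefore replaces each $F(Y)$ by $\tilde F(Y)=\gamma_{Y^+}(F(Y))$, which is a function of $q_{\partial Y^+}$. Put

$$\mathcal R(Y)=\exp\big((b\ell)^{-d}u_{\partial Y^+}\big).$$

Choose $\ell_0$ so large that $2\ell^{-d}\le a_0$ and $2^{1-\ell/8R}\le b^{-d}/2$ for all $\ell\ge\ell_0$. Since $|Y^\circ|\le(3\ell)^d|Y|$, Lemma 3 gives

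$$|\tilde F(Y)|\le\delta\,(C_2/M)^{|Y|}\,\mathcal R(Y), \tag{16}$$

where $C_2$ does not depend on $M$, $\delta$ or $\ell$.

For small $Y$, let $c_Y$ be the value of $\tilde F(Y)$ at the zero boundary condition. The set $Y^+\cup\partial Y^+$ does not wind around the torus, so Lemma 4 applies with $S=Y^\circ$ and $B=Y^+$. Recall that the Hellinger distance $\mathsf h(\rho,\rho')=\|\sqrt\rho-\sqrt{\rho'}\|_2$ satisfies $\mathsf h^2\le D$ and

$$|\rho(F)-\rho'(F)|\le\big(2\rho(|F|^2)+2\rho'(|F|^2)\big)^{1/2}\,\mathsf h(\rho,\rho').$$

Take for $\rho,\rho'$ the marginals on $Y^\circ$ of $\gamma_{Y^+}$ with the given and the zero boundary conditions. By (10), the first factor is at most $C\delta M^{-|Y|}\mathcal R(Y)^{1/2}$. By (11) and the triangle inequality through $\mu_{Y^\circ}$, the second is at most $C\ell^{d/2}e^{-\ell/16\xi}\mathcal R(Y)^{1/2}$. Therefore

$$|\tilde F(Y)-c_Y|\le\vartheta\,\delta M^{-|Y|}\mathcal R(Y),\qquad\vartheta=C\ell^{d/2}e^{-\ell/16\xi}. \tag{17}$$

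*Subtraction.* For $M\ge C_2$ and $\delta<1$, (16) gives $|c_Y|<1$. Multiply the polymer sum by the nonzero constant $\prod_{Y\text{ small}}(1-c_Y)$ and expand. Each resulting term is a product of *objects* of two kinds. These are mutually non-touching polymers with weights $\tilde F(Y)$, and arbitrary distinct small polymers with weights $-c_Y$.

*Reblocking.* For a polymer $U$ at scale $b\ell$, let $F'(U)$ be the sum of all terms in which the union of the sets $\bar Y$ equals $U$. No constraint links objects that belong to non-touching coarse polymers. The total sum thus has the form (15) at scale $b\ell$.

The function $F'(U)$ depends only on sites within distance $\ell/3$ of $U$, and these lie in $U^\circ$. In each term the factors $\mathcal R(Y)$ involve disjoint sets of sites. Their product is therefore at most $\exp((b\ell)^{-d}u_{U^\circ})$. We omit this common factor in the next three estimates.

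Put $w_Y=(C_2/M)^{|Y|}(2M)^{|\bar Y|}$. By (14), the large polymers meeting a given coarse block satisfy

$$\sum w_Y\le(2b)^d\sum_{n>n_0}(C_0C_2)^n(2/M)^{n/2}.$$

Fix $M$ so that this is at most $1/4$. Let $C_3$ bound $\sum w_Y$ over all polymers meeting a coarse block, and let $C_4$ bound the number of small ones. The terms of $F'(U)$ fall into three classes.

1. Terms with one large object contribute at most $\frac14\delta M^{-|U|}$.
2. Terms with one small object combine in pairs into $\tilde F(Y)-c_Y$. By (17) and $|Y|\ge|U|$, they contribute at most $C_4\vartheta\,\delta M^{-|U|}$.
3. In terms with at least two objects, we use $\sum|\bar Y|\ge|U|$. If $4C_3\delta\le1$, they contribute at most
$$(2M)^{-|U|}\sum_{k\ge2}\frac{(2C_3\delta|U|)^k}{k!}\le C_5\,\delta^2M^{-|U|}.$$

Take $\delta\le1/(4C_5)$. Then take $\ell_0$ of order $\xi\log(2+\xi)$, so that $C_4\vartheta\le1/4$ for all $\ell\ge\ell_0$. The bound in (15) now holds at scale $b\ell$.

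*The last scale.* Stop when $L<3b\ell$. At most $(3b)^d$ blocks remain. By (10) on the whole torus, the expectation in (15) differs from $1$ by at most $C_6\delta$. Requiring also $C_6\delta<1$ proves the lemma. ∎

The functions $P_L=N^{-1}\log Z_L$ are thus holomorphic in a fixed complex ball around $t_*$. Their real parts are bounded above. For real $t$ they converge, by the standard existence of the pressure [20]. The Borel–Carathéodory and Vitali theorems show that they converge locally uniformly to a holomorphic function $P$. Since $\gamma_L\to\mu$, we have $\nabla P(t_*)=-\mu(f)$.

The Hessian of $P$ at $t_*$ is positive definite. To see this, take a real $z\ne0$. Condition on all sites outside a set of $cN$ sites at mutual distances greater than $R$. The remaining sites are then independent, so

$$z\cdot\mathrm{Hess}P_L(t_*)\,z=N^{-1}\mathrm{Var}_{\gamma_L}(Nz\cdot X)\ge c\,\gamma_L\big(\mathrm{Var}_{\gamma_{\{0\}}}(Nz\cdot X)\big).$$

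The conditional variance is a continuous local function. It is not identically zero, because $z\cdot X$ is not constant. The marginals of $\mu$ have positive densities, so the right side stays bounded away from zero.

## 5. Proof of Theorem 1

*Parts (a) and (b).* The equation $x=-\nabla P(t)$ has an analytic solution $t(x)$ near $x_*$. Put $\sigma(x)=P(t(x))+t(x)\cdot x$, and define $\Psi_{\epsilon'}$ by (5).

Under the Gibbs measure at $t(x)$, the vector $X$ has mean tending to $x$ and variance $O(1/N)$. Hence the volume of $\{|X-x|<\delta\}$ is $\exp N(\sigma(x)+O(\delta)+o(1))$. Let $\mathcal B$ be a small closed ball centred at $x_*$. By Stirling's formula, any closed ball $\mathcal B'\subset\mathcal B$ contributes

$$\exp N\big(\max_{\mathcal B'}\Psi_{\epsilon'}+o(1)\big) \tag{18}$$

to $\omega_L(N\epsilon')$. This holds for $\epsilon'$ near $\epsilon$, along the full sequence of tori.

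Comparing (18) with (7) gives

$$\Psi_\epsilon(x)\le\Psi_\epsilon(x_*)-c|x-x_*|^2\qquad(x\in\mathcal B).$$

Thus $x_*$ is a nondegenerate maximum.

Suppose that another subsequence gave a different point $x_*'$. Then (18) would hold near both points. By (7), the first subsequence would force $\Psi_\epsilon(x_*)>\Psi_\epsilon(x_*')$, and the second would force the opposite inequality. So $x_*$ is unique, and (7) holds along the full sequence.

We claim that the region $X\notin\mathcal B$ remains exponentially negligible for $\epsilon'$ near $\epsilon$. The part where $\epsilon-G(X)\le k$ contributes at most $[C(k+|\epsilon'-\epsilon|)]^{N/2-1}\omega_L(N\epsilon)$, as in Lemma 1(ii). On the remaining part, the integrand of (2) grows by a factor of at most $(1+|\epsilon'-\epsilon|/k)^{N/2}$, so (7) applies. Choosing first $k$ and then $|\epsilon'-\epsilon|$ small proves the claim.

Therefore $s_L(\epsilon')\to\max_{\mathcal B}\Psi_{\epsilon'}$. By the analytic implicit function theorem, the maximizer and the maximum are analytic in $\epsilon'$. The derivative of the maximum at $\epsilon$ is $\beta$. This proves (a). Part (b) follows from Sections 1 and 3, with $\lambda=\kappa/2$.

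*Part (c).* Let $G$ be linear, and put

$$\varphi_L(\zeta)=P_L(\zeta\nabla G)+\tfrac12\log(2\pi/\zeta).$$

Then $e^{N\varphi_L}$ is the canonical partition function. Section 4 gives $\varphi_L\to\varphi$ in a disc of the stated radius. We have $\varphi'(\beta)=-\epsilon$ and $\varphi''(\beta)\ge1/2\beta^2$.

Laplace inversion gives

$$\omega_L(N\epsilon')=\frac1{2\pi\mathrm i}\int_{\mathrm{Re}\,\zeta=\beta}e^{N\zeta\epsilon'}e^{N\varphi_L(\zeta)}d\zeta .$$

At $\zeta=\beta+\mathrm iy$, the kinetic factor bounds the modulus of the partition function by $e^{N\varphi_L(\beta)}(1+y^2/\beta^2)^{-N/4}$. Split the integral at $|y|=y_0$, with $y_0$ small and fixed. For real $\epsilon'$, the outer part and each of its derivatives are $O(e^{N(\beta\epsilon'+\varphi_L(\beta)-c)})$.

The inner part $I_L(\epsilon')$ is entire in $\epsilon'$. For $\epsilon'$ in a small complex disc around $\epsilon$, the equation $\varphi_L'(\zeta)=-\epsilon'$ has a unique solution $\zeta_L$ near $\beta$, and it is nondegenerate. Shift the segment of integration through this point. The saddle-point method gives, uniformly on the disc,

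$$I_L(\epsilon')=\big(2\pi N\varphi_L''(\zeta_L)\big)^{-1/2}e^{N(\zeta_L\epsilon'+\varphi_L(\zeta_L))}(1+o(1)).$$

So $N^{-1}\log I_L$ is holomorphic and converges uniformly on the disc. By Cauchy's estimates, all its derivatives converge on a smaller disc.

On a small real interval, the ratio of the outer part to $I_L$ is exponentially small, together with each of its derivatives. Hence every derivative of $s_L$ converges uniformly there. Finally, $s''(\epsilon)=-1/\varphi''(\beta)<0$. ∎

## 6. Proof of Theorem 2

**Lemma 6.** *Let $x_*$ satisfy $G(x_*)<\epsilon$. Put $1/2\beta=\epsilon-G(x_*)$ and $t_*=\beta\nabla G(x_*)$. Assume that (7) holds, that $X\to x_*$ in probability under $\gamma_L$, and that $\gamma_L$ satisfies a logarithmic Sobolev inequality uniformly in $L$. Then $\kappa(\epsilon)>0$.*

*Proof.* The function $t_*\cdot x+\frac12\log(\epsilon-G(x))$ is stationary at $x_*$. Both measures give the set $\mathcal N=\{|X-x_*|\le\delta\}$ probability tending to one. Hence, on $\mathcal N$ and for large $L$, the density of the law of $q$ with respect to $\gamma_L$ is at most $e^{C\delta^2N}$.

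Rescale $p$ to have length $\sqrt{N/\beta}$. On $\mathcal N$, this moves points by at most $C\delta\sqrt N$. Let $\hat\gamma$ be the product of $\gamma_L$ with the uniform measure on the sphere of that radius. It satisfies a uniform logarithmic Sobolev inequality. By Herbst's argument [21], two sets at distance at least $r\sqrt N/2$ have $\hat\gamma$-measures whose product is at most $2e^{-c_1r^2N}$.

Now let $\nu(A)\ge1/2$ and $\mathrm{dist}(A,A')\ge r\sqrt N$. Take $\delta=\theta r$, with $\theta$ a small constant. Then

$$\nu(A\cap\mathcal N)\,\nu(A'\cap\mathcal N)\le2e^{(2C\theta^2-c_1)r^2N}.$$

Together with (7), this gives $\nu(A')\le e^{-cr^2N}$ for large $L$, with $c$ independent of $r$. ∎

*Part (a).* Put $t_*=\beta\nabla G$. By the Otto–Villani theorem [28], $\gamma_L$ satisfies (8) with a uniform constant. The dual form (9) passes to any local limit $\mu$, and such limits exist by Lemma 3. So Sections 3 and 4 apply.

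Put $x_*=-\nabla P(t_*)$, so that $\epsilon(\beta)=G(x_*)+1/2\beta$. Analyticity of $P$ and Chernoff's bound give (7) with $\gamma_L$ in place of $\nu$.

At energy $N\epsilon(\beta)$, the density of the law of $q$ with respect to $\gamma_L$ is proportional to $e^{-\beta K}K_+^{N/2-1}$, where $K=N\epsilon(\beta)-V$. This function is maximal at $K=(N/2-1)/\beta$. Since $K/N\to1/2\beta$ under $\gamma_L$, the normalized density is at most $e^{o(N)}$. Hence (7) holds for $\nu$, and Lemma 6 applies.

*Part (b).* Include $q_0$ as a component of $f$ on which $G$ does not depend. This changes neither $H$ nor $\kappa$. The susceptibility $\chi_L(\beta)=\sum_i\gamma_L(q_0q_i)$ is then a second derivative of $P_L$. Let

$$\mathcal H=\{\beta>0:\sup_L\chi_L(\beta)<\infty\}.$$

If $\kappa(\epsilon)>0$, Sections 4 and 5 show that $\epsilon=\epsilon(\beta)$ for some $\beta$ in the interior of $\mathcal H$.

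Conversely, Bauerschmidt and Dagallier [22, Section 3] proved that the nearest-neighbour $\phi^4$ measures on tori satisfy a uniform logarithmic Sobolev inequality whenever their susceptibility is uniformly bounded. By part (a), $\kappa(\epsilon(\beta))>0$ for every $\beta\in\mathcal H$. It follows that $\mathcal H$ is open and that $\{\kappa>0\}=\epsilon(\mathcal H)$.

After the rescaling $q\mapsto q/\sqrt\beta$, increasing $\beta$ only lowers the quartic coupling. Griffiths' second inequality therefore gives $\mathcal H=(0,\beta_c)$. On this interval, $\epsilon(\beta)$ is continuous and strictly decreasing, and it diverges as $\beta\to0$. Hence $\epsilon(\mathcal H)=(\epsilon_c,\infty)$.

*Part (c).* Suppose that $\kappa(\epsilon)>0$. Section 5 shows that $x_*$ is a nondegenerate local maximum of $\Psi_\epsilon$. The bound (7) and the lower bound in Cramér's theorem show that it is the unique global maximum.

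Conversely, suppose that the maximizer $x_*$ is unique and nondegenerate. The upper bound in Cramér's theorem gives (7). Stationarity gives $\nabla\sigma(x_*)=t_*$, so $\gamma_L(f)=x_*$. The measure $\gamma_L$ is a product of identical smooth positive densities on the circle. It therefore satisfies the law of large numbers and a uniform logarithmic Sobolev inequality [26]. Lemma 6 concludes the proof. ∎
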